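# A Dichotomy Theorem on Counting Models of Guarded Negation Logic with Non-negative Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partition function of directed graph homomorphisms sums over colorings in which every constraint inspects a single edge. We consider sums over colorings of the vertices and tuples of a relational structure in which colored patterns of any fixed shape may be forbidden, and may also be *required*, at each vertex and each tuple. We prove that every such problem with non-negative algebraic weights is *either* computable in polynomial time *or* #P-hard. In particular, weighted model counting has a dichotomy for every sentence of guarded negation first-order logic, with no restriction on arities or on quantifier alternation. The tractability proof works with signed sums whose partial sums are all non-negative. The hardness proof is algebraic, and uses branched covers of polynomial size built from nilpotent $p$-groups.

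## 1 Introduction

For a fixed non-negative $m\times m$ matrix $\mathbf A$, the partition function of a directed graph $G=(V,E)$ is
$$Z_{\mathbf A}(G)=\sum_{\xi:V\to[m]}\ \prod_{uv\in E}A_{\xi(u),\xi(v)} .$$
This sum, like every counting constraint satisfaction problem (#CSP), has two special features. The input lists the constraints one by one, and enlarging the input can only add constraints.

Many natural counting problems lack these features. When we count edge colorings with no monochromatic triangle, *all* triangles are constrained. When we count dominating sets, kernels or maximal independent sets, a new edge can turn an invalid solution into a valid one. Such problems can be translated into a #CSP, but the translation produces only special instances. Hardness of the #CSP therefore says nothing about the original problem.

We study a class that contains all these examples. A *pattern system* $\Phi$ specifies weighted colors for the vertices and tuples of a relational structure, together with finitely many colored patterns. It then prescribes which combinations of patterns may occur at a vertex, at a tuple, and in the structure as a whole. We write $Z_\Phi(G)$ for the total weight of the valid colorings of $G$. The formal definition is in Section 2.

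**Graph homomorphisms and #CSP.**
Dyer and Greenhill [14] classified $Z_{\mathbf A}$ for symmetric $\{0,1\}$-matrices, and Bulatov and Grohe [9] for symmetric non-negative matrices. Cai and Chen [10] proved a decidable dichotomy for all non-negative matrices. Their criterion asks that every matrix in an infinite derived family be *block-rank-1*. Dichotomies for #CSP are due to Bulatov [7] and Dyer and Richerby [15] without weights, to Cai, Chen and Lu [12] for non-negative weights, and to Cai and Chen [11] for complex weights. Liu and Meng [25] recently showed that the last criterion is decidable.

**Forbidden patterns and probabilistic queries.**
Feder and Vardi [17] related the decision problem for vertex colorings with forbidden patterns to constraint satisfaction. See [5] for edge colorings. On the counting side, Dalvi and Suciu [13] proved a dichotomy for the probability of a union of conjunctive queries, when each tuple has its own input probability. Kenig and Suciu [21] showed that probabilities in $\{0,\frac12,1\}$ suffice for hardness, and left the unweighted case $\{0,\frac12\}$ open. Amarilli and Kimelfeld [1] settled that case for conjunctive queries without self-joins. None of these counting dichotomies allows quantifier alternation.

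In this paper we prove the following.

**Theorem 1 (Complexity Dichotomy).** *For every pattern system $\Phi$, the problem of computing $Z_\Phi(\cdot)$ is either in polynomial time or #P-hard.*

*Guarded negation first-order logic* [3] is built from relational atoms and equalities using $\wedge,\vee,\exists$ and negations $\alpha\wedge\neg\psi$, where the atomic formula $\alpha$ contains all free variables of $\psi$. It contains unions of conjunctive queries and the sentences of the guarded fragment.

**Theorem 2 (Model Counting).** *Fix a guarded negation sentence $\varphi$ and an algebraic number $\pi_R\in(0,1]$ for each relation symbol $R$. Given a structure $G$, keep each $R$-tuple independently with probability $\pi_R$. Computing the probability that $\varphi$ holds is either in polynomial time or #P-hard.*

Taking every $\pi_R=\frac12$ gives unweighted model counting, and $\pi_R=1$ makes a relation deterministic. Hardness is under polynomial-time Turing reductions. We do not show that the dichotomy is decidable, and we do not give a syntactic description of the tractable sentences.

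### 1.1 Intuition of the Dichotomy: Signed Sums and Unfolding

Suppose that every white vertex must have a black out-neighbor. Let $z_1,\dots,z_d\in\{0,1\}$ indicate which out-neighbors of a vertex are black, and let the vertex *declare* a bit $s$. Then
$$\mathbf 1[s=z_1\vee\dots\vee z_d]=\sum_{0\le b\le s}(-1)^{s-b}\prod_j\mathbf 1[z_j\le b].$$
So the problem becomes a graph homomorphism sum with signed vertex weights. For patterns with cycles we make such declarations on all small sets of vertices, which we call *cells*. Three difficulties arise.

1. Many declarations can never be true, and their terms cancel. The signed sum may look hard only because of these terms.
2. Further cancellations depend on the global structure of the input.
3. A hardness proof needs many independent cells on the *same* vertices. No relational structure has these.

We resolve the third difficulty by *unfolding*. Given a prime $p$, we spread the coinciding cells apart in a larger structure on which a $p$-group acts. Modulo $p$, only the invariant colorings contribute, and these are the colorings of the object we started with. Doing this for many primes recovers the exact value.

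### 1.2 Proof Sketch

We first prune impossible declarations, and attach gadgets that can make every remaining declaration true. The result is a signed sum in which a partial sum is positive exactly when it has at least one term. We then remove the remaining cancellations by merging *twin* values.

After this, a matrix of partial sums that is not block-rank-1 gives #P-hardness. If there is no such matrix, the sum telescopes into a product of ratios. To compute the ratios we must find individual terms. We show that, unless counting is hard, this search problem is a tractable CSP.

Several ingredients adapt earlier ideas.

- Negative weights were used to eliminate existential quantifiers in [27].
- Our treatment of twins follows Lovász [26].
- Counting by rank-one ratios comes from [12, 15], and the removal of vertex weights from [14, 19].
- The use of Ramsey's theorem to make operations uniform is as in [6].
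- Cancellation by $p$-groups is standard in modular counting [16]. Here the group acts on the input.
- Covers of polynomial size whose small parts project to acyclic ones appear in [4]. We also need a $p$-group that is transitive on the fibers. Our argument is a bounded-degree analogue of the method of Auinger and Steinberg [2] for the Ribes–Zalesskiĭ theorem.

## 2 Preliminaries

### 2.1 Pattern Systems

Fix a finite relational signature with positive arities. A *fact* of a structure is a tuple together with a relation symbol whose relation contains it. The *atoms* of a structure are its vertices and facts.

**Definition 1.** A *pattern system* $\Phi$ consists of the following.

1. A finite set of colors for vertices, and one for each relation symbol. Every color has a positive real algebraic weight. (Colors of weight zero are omitted.)
2. A finite set of *patterns*. A pattern is a nonempty finite structure with all atoms colored. One of its atoms may be marked as its *root*.
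3. Families of *allowed* sets of patterns: one for vertices, one for each relation symbol, and one for the whole structure.

In a colored structure, a rooted pattern *occurs at* an atom if some color-preserving homomorphism sends the root to that atom. An unrooted pattern *occurs* if it has such a homomorphism at all. Homomorphisms need not be injective. The *profile* of an atom is the set of rooted patterns occurring at it. The profile of the structure is the set of unrooted patterns occurring in it.

A coloring is *valid* if all profiles are allowed. Its weight is the product of the weights of the colors of all atoms. We let $Z_\Phi(G)$ be the total weight of the valid colorings.

To express $Z_{\mathbf A}$, give an edge a color $(i,j)$ of weight $A_{i,j}$, and forbid it to disagree with its endpoints. Every non-negative #CSP is expressed in the same way. Repeated constraints can be told apart by an extra dummy argument.

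From now on $\Phi$ is fixed, and all numbers lie in the field generated by its weights. We fix $k\ge3$ bounding the arities and the numbers of vertices of the patterns, and set $L=k+1$.

### 2.2 Complexes

**Definition 2.** A *complex* is a finite set of *cells*. A cell $c$ has a linearly ordered set $V(c)$ of at most $k$ vertices, and a structure on $V(c)$. For each $S\subseteq V(c)$ it has a *face* $c|S$, which is a cell with vertex set $S$ and the induced order and structure. We require $c|V(c)=c$ and $(c|S)|S'=c|S'$. For each vertex $v$, exactly one cell has vertex set $\{v\}$.

Otherwise, different cells may have the same vertex set, and there may be several empty cells. If $c$ is a face of $c'$ with one vertex fewer, then $c$ is a *facet* of $c'$ and $c'$ is a *cofacet* of $c$.

The *atoms of $c$* are the facts of its structure that use all of $V(c)$, and also its vertex if $|V(c)|=1$. Different cells have different atoms. A coloring of a complex colors all atoms of all cells. A structure $G$ with ordered vertices gives the complex $K(G)$, which has one cell for each set of at most $k$ vertices.

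Let $F$ be a pattern. Let $V_0$ be the vertex set of its root, or $\emptyset$ if it has none. A *plan* for $F$ is a tree on the nodes $\{*\}\cup(V(F)\setminus V_0)$, rooted at $*$, with a set $N[v]\subseteq V(F)$ for each node. We require:

- $N[*]=V_0$;
- for $v\ne*$, we have $v\in N[v]$, and $N(v):=N[v]\setminus\{v\}$ is contained in $N[\mathrm{parent}(v)]$;
- for $v\neq *$, we have $v\notin N[\mathrm{parent}(v)]$;
- the vertices of each fact lie in a common set $N[v]$.

A *drawing* of the plan in a colored complex gives each node $v$ a cell $c_v$ and a surjection $f_v:N[v]\to V(c_v)$. The map $f_v$ must send every atom of $F$ inside $N[v]$ to an atom of the same color in a face of $c_v$. If $v'$ is the parent of $v$, then $f_v$ and $f_{v'}$ must agree on $N(v)$, and $c_v$ and $c_{v'}$ must have the same face on $f_v(N(v))$.

In a complex, $F$ *occurs* at the atom to which some drawing sends its root. An unrooted $F$ occurs at the empty cell $c_*$. A coloring is valid if the profiles of all atoms and all empty cells are allowed. Write $Z(X)$ for the total weight of the valid colorings of a complex $X$.

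The maps of a drawing in $K(G)$ combine into a homomorphism. Conversely, every homomorphism is drawn by a plan that is a path with increasing sets $N[v]$. Hence $Z(K(G))=Z_\Phi(G)$.

### 2.3 Models

Let $T$ be a finite poset, whose elements we call *sorts*. A *diagram* $J$ over $T$ consists of finite sets $J_t$ of *cells*, with compatible restriction maps $J_t\to J_{t'}$ for $t'\le t$. The restrictions of a cell $c$ are its *faces*, and they form the subdiagram $\bar c$. A cell lies *above* its faces. Two cells are *parallel* if they have the same sort and the same proper faces.

We also write $T$ for the diagram with one cell of each sort. A *section* of $J$ is a morphism $T\to J$. We call $J$ *covered* if every cell lies in a section.

**Definition 3.** A *model* is a diagram $H$, whose cells are called *values*, with a nonzero real weight $m(a)$ for each value $a$. There are two kinds.

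- In a *free* model, all diagrams over $T$ are *admissible*.
- In a *covered* model, $H$ is covered, and the admissible diagrams are the covered ones.

An *assignment* on $J$ is a morphism $J\to H$. A *gadget* is an admissible diagram $J$ with a subdiagram $B$. Its *gadget function*, on assignments $x$ on $B$, is
$$F_{J,B}(x)=\sum_{y:J\to H,\ y|_B=x}\ \ \prod_{c\in J\setminus B}m(y(c)).$$
Put $Z_H(J)=F_{J,\emptyset}$. Gluing two gadgets along $B$ multiplies their functions.

**Definition 4.** A model is *positive* if $F_{J,B}(x)>0$ for every gadget and every $x$ that extends to $J$.

Two distinct parallel values $a,a'$ are *twins* if $F_{J,B}(x)=F_{J,B}(x')$ for every gadget, whenever $x$ and $x'$ differ only at one maximal cell of $B$, where they take the values $a$ and $a'$.

To *merge* twins, add $m(a')$ to $m(a)$ and delete all values above $a'$, including $a'$. If $m(a)$ has become zero, also delete all values above $a$.

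A *link* is a diagram or complex $J$ with two subdiagrams or subcomplexes $B_1,B_2$, and an isomorphism between them that fixes the *base* $B_0=B_1\cap B_2$. Let $\Gamma$ be a loopless directed multigraph without isolated vertices. We form $J[\Gamma]$ from one copy of $B_0$, a copy of $B_1\cong B_2$ for each vertex, and a copy of $J$ for each edge.

If $\Gamma$ is a simple bipartite graph without isolated vertices, replace each edge by a path of length $L$ directed from left to right. We write $J\langle\Gamma\rangle$ for $J[\cdot]$ applied to this subdivision. A model is *hard* if there are admissible links $J_1,\dots,J_r$ such that computing $Z_H(J_1\langle\Gamma\rangle),\dots,Z_H(J_r\langle\Gamma\rangle)$ from $\Gamma$ is #P-hard.

### 2.4 Known Results

A non-negative matrix is *block-rank-1* if any two columns are proportional or have disjoint supports. A *Siggers operation* is a 4-ary operation satisfying $g(a,a,a,a)=a$ and $g(a,r,e,a)=g(r,a,r,e)$. We use four results.

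- **(BG)** If a symmetric non-negative algebraic matrix $\mathbf A$ is not block-rank-1, then $Z_{\mathbf A}$ is #P-hard on multigraphs [9].
- **(BZ)** The CSP of a finite relational structure preserved by a Siggers operation is in polynomial time [8, 28].
- **(KMM)** An idempotent clone on a finite set contains a Siggers operation or has a clone homomorphism to the projections [20].
- **(FHL)** Isomorphism of colored structures with color classes of bounded size is in polynomial time [18].

## 3 Main Theorems

### 3.1 Five Lemmas

The lemmas in this subsection are proved in the appendix.

**Lemma 1 (Unfolding).** *For every link $J$ of complexes, computing $Z(J\langle\Gamma\rangle)$ from $\Gamma$ is polynomial-time reducible to $Z_\Phi(\cdot)$.*

In Appendix A we define a finite set of *labels*. A label consists of an ordered structure on at most $k$ vertices and a finite list of *events*, each belonging to one of its faces. The restriction of a label to a face is again a label.

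A *labeled complex* has a label on each cell, compatibly with faces. Each event also has a real *time*, and times increase along every list.

Each label determines a finite set $R$ of values, with restriction maps to the values of its faces. It also determines two weights $m_0(a)\ne0$ and $u(a)>0$ for each $a\in R$.

For a labeled complex $X$, let $X^*$ be its face poset with one additional *pendant* sort $c^*$ directly above each cell $c$. The free model $H_X$ over $X^*$ has the value set $R(c)$ at both $c$ and $c^*$, with the identity as restriction. Its weights are $m_0u$ at $c$ and $u$ at $c^*$.

**Lemma 2 (Saturation).**

*(a) Given $G$, we can in polynomial time either conclude that $Z_\Phi(G)=0$, or label $K(G)$, with distinct times, so that*
$$Z_\Phi(G)=\sum_y\prod_{c\in K(G)}m_0(y(c)).$$
*The sum is over all choices $y(c)\in R(c)$ compatible with faces.*

*(b) For every labeled complex $X$, the model $H_X$ is positive. For every link $J$ over $X^*$ there is a link $J^+$ of complexes with $Z_{H_X}(J\langle\Gamma\rangle)=Z(J^+\langle\Gamma\rangle)$ for all $\Gamma$.*

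**Lemma 3 (Twins).** *Let $H$ be a positive model.*

*(a) Merging twins gives a positive model of the same kind, with the same gadget functions on the remaining assignments.*

*(b) If the number of values of each sort is bounded, we can find a pair of twins, or certify that there is none, in polynomial time.*

Suppose a gadget has $B=B_1\cup B_2$. Its *matrix* has a row for each assignment $x$ on $B_1$ and a column for each assignment $y$ on $B_2$. The entry is $F_{J,B}(x\cup y)$ if $x$ and $y$ agree on $B_1\cap B_2$, and $0$ otherwise.

**Lemma 4 (Rank).** *A positive covered model without twins is hard, unless all its gadget matrices are block-rank-1.*

**Lemma 5 (Search).** *A positive free model without twins is hard, unless there are Siggers operations on the sets $H_t$ that commute with all restrictions.*

### 3.2 Proof of Theorem 1

Assume that $Z_\Phi$ is not #P-hard. By Lemmas 1 and 2(b), no model $H_X$ is hard. Each of the following operations preserves gadget functions, so it preserves positivity and cannot create a hard model.

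1. Merging twins.
2. Pulling a free model back along a map of posets $\pi:T\to T'$ that sends each $\{t':t'\le t\}$ isomorphically onto $\{t':t'\le\pi(t)\}$. A diagram over $T$ is then also a diagram over $T'$.
3. Turning a free model into a covered one by deleting the values that lie in no section. An assignment on a covered diagram never uses these values.

**Step 1: one model for all inputs.** Let $X_N$ be the labeled complex whose cells are the pairs $(\lambda,I)$. Here $\lambda$ is a label, and $I\subseteq[N]$ has one element for each vertex and each event of $\lambda$. We match the elements of $I$, in increasing order, first with the vertices and then with the events. This matching defines the faces and the times.

Merge twins in $H_{X_N}$ until none remain, and choose Siggers operations by Lemma 5. Color each set $I$ by the remaining values, their weights, and the operations, at all the sorts $(\lambda,I)$ and $(\lambda,I)^*$. Every weight is a sum of distinct original weights of its sort. So the number of colors does not depend on $N$.

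By Ramsey's theorem, as $N$ grows there are arbitrarily large subsets of $[N]$ on which the color of $I$ depends only on $|I|$. One such coloring occurs for arbitrarily large subsets. Fix it. It gives values, weights and a Siggers operation for each label and each pendant label. Call this finite table $\mathcal H$.

Consider the relational structure on the disjoint union of the value sets of $\mathcal H$. Its relations are these sets, all singletons, and the graphs of the restrictions. Extend the Siggers operations by a fixed constant on tuples that mix different sets. The result is a Siggers operation preserving this structure. By (BZ), we can decide in polynomial time whether a partial assignment of values of $\mathcal H$ extends.

**Step 2: interpolation.** Given $G$, apply Lemma 2(a) and put
$$f(j)=\sum_y\ \prod_c m_0(y(c))\cdot\Big(\prod_c u(y(c))\Big)^j .$$
The product in parentheses is positive, and it lies in an explicit list of polynomially many numbers. A Vandermonde system therefore recovers $Z_\Phi(G)=f(0)$ from polynomially many values $f(1),f(2),\dots$.

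Fix $j\ge1$. Let $T$ be the face poset of $K(G)$ with $j-1$ pendants above each cell. List the vertices of $G$ in order, followed by all events in order of time. Match this list with a large enough homogeneous subset of some $[N]$. This gives a map $T\to X_N^*$ as in operation 2.

The pull-back $H$ of the merged model can be read from $\mathcal H$, and $Z_H(T)=f(j)$. Use the CSP algorithm to perform operation 3. If there is no section, then $f(j)=0$. Otherwise, merge twins by Lemma 3 until none remain, and call the result $H'$. By Lemma 4, every gadget matrix of $H'$ is block-rank-1.

An assignment into $H'$ on a subdiagram of $T$ extends to a section of $H'$ if and only if it extends to a section of $H$. Indeed, both statements say that the same gadget function is positive. So we can decide this, and we can find an extension in $H'$ one sort at a time.

**Step 3: telescoping.** List $T$ as $t_1,\dots,t_n$, with smaller sorts first. Let $F_i=F_{T,\{t_1,\dots,t_i\}}$ in $H'$. Then $F_n=1$, $F_0=f(j)$, and
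$$F_{i-1}(x)=\sum_{a\in H'_{t_i}}m(a)F_i(x,a),$$
where incompatible pairs contribute zero.

The matrix $F_i(x,a)$ is block-rank-1. So all its rows that are positive in a given column $a$ are proportional. Hence
$$\rho_i(a)=F_{i-1}(x)/F_i(x,a)$$
is the same for all $x$ with $F_i(x,a)>0$. For every section $y$ we obtain
$$F_i\big(y(t_1),\dots,y(t_i)\big)=\prod_{h>i}\rho_h(y(t_h)).\tag{1}$$

We compute $\rho_n,\dots,\rho_1$ in this order. For $\rho_i(a)$, find a section through $a$ and let $x$ be its first $i-1$ values. For each $a'$, either $(x,a')$ does not extend and $F_i(x,a')=0$, or we find an extension and evaluate $F_i(x,a')$ by (1). This gives $\rho_i(a)$.

Each $\rho_i(a)$ is a ratio of two gadget values, so it has polynomial bit length. Finally, (1) with $i=0$ gives $f(j)$. ∎

### 3.3 Proof of Theorem 2

The color of an $R$-fact records whether it is kept, with weight $\pi_R$, or dropped, with weight $1-\pi_R$. Vertex colors have weight $1$.

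For each subformula $\alpha\wedge\neg\psi$ we add one bit to the colors of the facts of the relation in $\alpha$. If $\alpha$ is an equality, we add it to the vertex colors. The bit should be $1$ exactly when the atom matches $\alpha$ and the subformula is true there.

Replace the outermost guarded negations in $\psi$ by their bits. This turns $\psi$ into a union of conjunctive queries over colors, whose free variables occur in $\alpha$. Equalities can be removed by identifying variables. Thus the correctness of a bit, given the bits of smaller subformulas, is determined by the occurrence of finitely many patterns rooted at its atom. In the same way, the truth of $\varphi$ is determined by unrooted patterns.

Allow exactly the profiles in which all bits are correct and $\varphi$ is true. Each outcome satisfying $\varphi$ has exactly one valid choice of bits, and the other outcomes have none. So the probability equals $Z_\Phi(G)$ for nonempty $G$, and Theorem 1 applies. ∎

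## A Saturation: Proof of Lemma 2

### A.1 The Signed Sum

A *token* of a cell $c$ consists of a plan, a node $v\ne*$ of it, and a surjection $f:N(v)\to V(c)$. It stands for the claim that the subtree at $v$ can be drawn starting from $c$.

An *annotation* of a cell gives each of its faces a triple $(\chi,s,b)$. Here $\chi$ colors the atoms of that face, and $b\subseteq s$ are sets of its tokens.

Let $c$ be $c'$ or a facet of $c'$. An annotation of $c'$ *produces* the token $(v,f)$ at $c$ if $f$ extends to a surjection $f':N[v]\to V(c')$ with two properties:

- $f'$ preserves the colored atoms inside $N[v]$;
- for each child $v'$ of $v$, the token $(v',f'|_{N(v')})$ lies in the set $s$ of the face $c'|f'(N(v'))$.

The same two conditions for $v=*$ define when the annotation *declares* that the pattern occurs. Production and declaration do not depend on the sets $b$.

A *value* is an annotation in which every token that one face produces at another (or at itself) lies in the set $b$ there, and all declared profiles are allowed. If $(\chi,s,b)$ is the triple of the cell itself, put
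$$m_0(a)=(-1)^{|s\setminus b|}\cdot\mathrm{weight}(\chi).$$
An assignment chooses values compatibly with faces. Define $F^0_{J,B}$ for complexes $B\subseteq J$ by the formula of Section 2.3, using all values and the weights $m_0$.

An assignment on $J$ is *tight* at $c$ if both $b$ and $s$ equal the set of tokens produced at $c$ by $c$ and its cofacets.

**Lemma 6.** *$F^0_{J,B}(x)$ equals the part of its defining sum in which $y$ is tight outside $B$. All these terms are positive. Moreover $F^0_{X,\emptyset}=Z(X)$.*

*Proof.* Fix all $\chi$ and $s$. The only condition on $b$ at a cell outside $B$ is that it lies between the produced set and $s$. The sum of $(-1)^{|s\setminus b|}$ over such $b$ is $1$ if the produced set equals $s$, and $0$ otherwise. This proves the first two statements.

Given a coloring of $X$, induction from the leaves of each plan shows that there is exactly one tight choice of the sets $s$. In it, a token is present exactly when its subtree can be drawn. So the declared profiles are the true ones. ∎

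### A.2 Pruning

For a value $a$ of a cell $c$, let $a^+$ be obtained by replacing $b$ with $s$ at $c$ itself. A family of value sets $R(c)$ on a complex $Y$ is *stable* if every $a\in R(c)$ satisfies:

1. $a^+$ and all faces of $a$ belong to $R$;
2. every cofacet of $c$ has a value in $R$ above $a$;
3. every token in the set $s$ of $a$ at $c$ is produced there by $a^+$, or by a value in $R$ above $a^+$ at some cofacet.

Unions of stable families are stable, so there is a largest one, $R_Y$. It is closed under enlarging any of the sets $b$ within $s$, because the family of all such enlargements is stable.

**Lemma 7.** *Let $B\subseteq B'\subseteq J\subseteq Y$ be complexes. Suppose that $J$ contains every cell of $Y$ that has a face in $J\setminus B$. If $x$ on $B$ has its values in $R_Y$, then*
$$F^0_{J,B}(x)=\sum_y\ \prod_{c\in B'\setminus B}m_0(y(c))\cdot F^0_{J,B'}(y),$$
*where $y$ ranges only over the extensions of $x$ to $B'$ with values in $R_Y$.*

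*Proof.* By induction we may assume $B'=B\cup\{c\}$. Group the values $a$ at $c$ that are compatible with $x$ according to $a^+$.

Suppose $a^+\notin R_Y$. Then no member of the group is in $R_Y$. As in Lemma 6, the group contributes a sum over assignments that take the value $a^+$ at $c$ and are tight outside $B$. Adding the values of such an assignment to $R_Y$ would keep it stable. So there is none, and the group contributes zero.

Suppose $a^+\in R_Y$ and $F^0_{J,B'}(x,a)\ne0$. Take an extension that is tight outside $B'$. Adding its values to $R_Y$ again keeps it stable, since condition 3 for $a$ is the same as for $a^+$. Hence $a\in R_Y$. ∎

We compute $R_{K(G)}$ in polynomial time by starting with all values and deleting violators one at a time. An *event* records the deleted value and the violated condition. For condition 3 it also records the token. Its time is its position in the run. If some value set becomes empty, then $Z_\Phi(G)=0$ by Lemmas 6 and 7.

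Otherwise, the *label* of a cell is its ordered structure together with the list of events at its faces, taken up to isomorphism. Our set of labels consists of all those arising in such runs. It is finite, because a value is deleted at most once. A label determines the set $R$ of surviving values. Lemma 2(a) now follows from Lemmas 6 and 7, with $B=\emptyset$ and $B'=J=Y=K(G)$.

### A.3 Saturators

For each label, fix a run on some $K=K(G)$ and a cell $t$ with this label. Write $R=R_K$. We define a complex $P$, the *saturator* of the label.

Its cells are the triples $(t',S,(d_a)_{a\in R(t)})$, where $t'\in K$ and $S\subseteq V(t')\cap V(t)$, such that for every $a$:

- $d_a\in R(t')$, and $d_a$ agrees with $a$ on the face $t'|S$;
- $d_a$ has $b=s$ at every face whose vertex set is not contained in $S$.

Faces are taken in each coordinate, and the order and structure are those of $t'$. The cells with $S=V(t')$ form a copy $\bar e$ of $t$ and its faces.

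**Lemma 8.**

*(a) If a cell of $P$ lies over $t'$, then it has a cofacet over every cofacet of $t'$.*

*(b) For $a\in R(t)$, the assignment that takes the coordinate $d_a$ has the value $a$ at $e$ and is tight outside $\bar e$. If $a=a^+$, it is also tight at $e$.*

*Proof.* (a) Use condition 2 in each coordinate. Then enlarge $b$ to $s$ at all faces containing the new vertex, and keep $S$.

(b) At the cells in question, $d_a=d_a^+$. Every produced token lies in $b=s$, by the definition of a value. Conversely, condition 3 gives a value that produces any prescribed token of $s$. If this value is at a cofacet, use it as the coordinate $a$ in the construction for (a). ∎

Define $u(a)=F^0_{P,\bar e}(a)$ for $a\in R(t)$. It is positive by Lemmas 6 and 8.

### A.4 Proof of Lemma 2(b)

Let $J$ be a diagram over $X^*$. Its non-pendant cells form a labeled complex $J^\circ$. Form $Y=J^+$ by gluing a saturator along $\bar c$ for every cell $c\in J^\circ$, and one more for every pendant cell directly above $c$.

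Give each cell of a saturator the label of its image in $K$. The times already given on $\bar e$ are in the same order as in the run on $K$. So they extend to increasing times for that whole run. This makes $Y$ a labeled complex, in which every cell belongs to a saturator.

*Claim: $R_Y$ is the family of sets given by the labels.*

This family is stable. Conditions 1 and 2 can be read from the label of the cell or of its cofacet. Condition 3 follows from Lemma 8(a).

Conversely, suppose that some event deletes a value $a\in R_Y(c)$, and take such an event of least time. Values deleted at earlier times are then outside $R_Y$.

- If the event cites condition 1, the label of $c$ shows that $a^+$ or a face of $a$ was deleted earlier.
- If it cites condition 2, Lemma 8(a) gives a cofacet of $c$ at which all values above $a$ were deleted earlier.
- If it cites condition 3, then $a^+$ does not produce the recorded token. The label of *each* cofacet of $c$ comes from a run containing this event. So at each cofacet, all values above $a^+$ that produce the token were deleted earlier.

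Each case contradicts the stability of $R_Y$. This proves the claim.

Now let $(J,B)$ be a gadget. Let $J'\subseteq Y$ consist of $J^\circ$ and the saturators belonging to the cells of $J\setminus B$. Lemma 7, applied to $B^\circ\subseteq J^\circ\subseteq J'\subseteq Y$, gives
$$F_{J,B}(x)=F^0_{J',B^\circ}(x),\tag{2}$$
since each saturator contributes a factor $u$.

Suppose $x$ has an extension $y$ to $J$. Enlarge $b$ to $s$ at all cells of $J^\circ\setminus B^\circ$, and extend over the saturators by Lemma 8(b). The result is tight outside $B^\circ$. So (2) is positive by Lemma 6.

Finally, (2) with $B=\emptyset$ says that $Z_{H_X}(J)=Z(J^+)$. The operation $J\mapsto J^+$ commutes with gluing and intersection. So it takes links to links, and $(J\langle\Gamma\rangle)^+=J^+\langle\Gamma\rangle$. ∎

## B Twins: Proof of Lemma 3

### B.1 Merging

Let $a,a'$ be twins of sort $t$, and let $(J,B)$ be a gadget. Let $B'$ consist of $B$, the cells of sort $t$ outside $B$, and their faces. Those cells of sort $t$ are maximal in $B'$.

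The function $F_{J,B}$ is a weighted sum of values of $F_{J,B'}$, and these values do not change when $a'$ is replaced by $a$ at such a cell. So we may move the weight of $a'$ to $a$, and discard the terms of weight zero. This proves that gadget functions are unchanged.

Positivity is inherited, because an extension in the new model is an extension in the old one. In the covered case $F_{T,\bar t}$ remains positive for every sort $t$, so each remaining value still lies in a section. This proves Lemma 3(a).

### B.2 Indistinguishable Assignments

Let $H$ be positive. For assignments on the same diagram, write $x\sim x'$ if all gadget functions agree on them. We use two simple facts.

First, every assignment $x$ on $B$ has a gadget function that is nonzero at $x$. In the free case take $J=B$. In the covered case glue a copy of $T$ along the faces of each cell.

Second, a gadget $(J',B')$ can be glued to $B$ along any morphism $\alpha:B'\to B$. The resulting function is $x\mapsto F_{J',B'}(x\circ\alpha)$. In each use below the glued diagram is admissible, because $H$ itself is.

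**(O1)** *The indicator of a $\sim$-class $\mathcal C$ of assignments on $B$ is a linear combination of gadget functions. Consequently, for $A\subseteq B$, the sum*
$$\sum_{y\in\mathcal C,\ y|_A=x}\ \prod_{c\in B\setminus A}m(y(c))$$
*depends only on the $\sim$-class of $x$.*

Indeed, the span of the gadget functions is an algebra that separates the finitely many classes and vanishes on none of them. For the second statement, regard the same gadgets as gadgets on $A$.

**(O2)** *If $g:H\to H$ satisfies $g\sim\mathrm{id}$, and $d\ne d'$ are parallel values that are not twins, then $g(d)\ne g(d')$.*

Take $x,x'$ and $F$ witnessing that $d,d'$ are not twins. Then $F(g\circ x)=F(x)\ne F(x')=F(g\circ x')$.

**(O3)** *Let $A\subseteq H$ be a subdiagram with inclusion $\iota$, and suppose that no value outside $A$ has a twin. Then every $g\sim\mathrm{id}$ extending $\iota$ is a bijection, and every $x\sim\iota$ extends to some $g\sim\mathrm{id}$.*

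Suppose $g$ extends $\iota$ and identifies two distinct values, chosen of minimal sort. They are parallel, so they are twins by (O2). Then both lie in $A$, which is impossible. Thus $g$ permutes $H\setminus A$. For the class of $\mathrm{id}$, all terms of the sum in (O1) at $\iota$ are therefore equal and nonzero. So the sum at $x$ is nonzero too.

**(O4)** *Let $g\sim\mathrm{id}$, and let $d$ have no twin. If $g$ maps the values parallel to $d$ onto those parallel to $g(d)$, then $m(g(d))=m(d)$.*

Let $B$ be $H$ with one new cell parallel to $d$. For each $d'$ parallel to $d$ we have $(g,g(d'))\sim(\mathrm{id},d')$, as we see by identifying the new cell with $d'$. Also, $(\mathrm{id},d')\sim(\mathrm{id},d)$ only if $d'=d$, because $d$ has no twin. Apply (O1) with $A=H$ to the class of $(\mathrm{id},d)$. The sums at $\mathrm{id}$ and at $g$ are $m(d)$ and $m(g(d))$.

**Lemma 9.** *Let $H$ be a positive model without twins.*

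*(a) There are gadgets $(J_i,H)$ and constants $\lambda_i$ such that $F_{J,H}(\mathrm{id})=\sum_i\lambda_iZ_H(J\cup_HJ_i)$ for every gadget $(J,H)$.*

*(b) If $a,a'\in H_t$ and $m(a)\ne m(a')$, then some gadget function on $\bar t$ distinguishes $a$ from $a'$.*

*Proof.* By (O3) with $A=\emptyset$, the class $\mathcal C$ of $\mathrm{id}$ consists of automorphisms of the diagram $H$.

(a) Inserting the indicator of $\mathcal C$ into $Z_H(J)$ gives $|\mathcal C|\cdot\prod_{a\in H}m(a)\cdot F_{J,H}(\mathrm{id})$. Now use (O1).

(b) Otherwise (O3), with $A=\bar a$, gives $g\in\mathcal C$ with $g(a)=a'$. This contradicts (O4). ∎

### B.3 Finding Twins

Let $a\ne a'$ be parallel values of sort $t$. A *swap* is a sort-preserving bijection from the values above $a$ to the values above $a'$, with three properties:

- it commutes with restrictions to sorts $\ge t$;
- it leaves restrictions to all other sorts unchanged;
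- it preserves $m$, except possibly at $a$.

The existence of a swap can be tested in polynomial time by (FHL).

If a swap exists, then $a,a'$ are twins. To see this, apply the swap at all cells above the maximal cell in Definition 4. This gives a weight-preserving bijection between the extensions of $x$ and those of $x'$.

Conversely, suppose there are twins, and choose a pair $a,a'$ of maximal sort. Let $A$ be $H$ without the values strictly above $a$. Let $x$ agree with $\iota$, except that $x(a)=a'$. Then $x\sim\iota$, so $x$ extends to some $g\sim\mathrm{id}$ by (O3).

This $g$ is injective on the values above $a$. Otherwise a pair of minimal sort that it identifies would be parallel, and hence twins by (O2). Exchanging the roles of $a$ and $a'$ shows that both have equally many values above them. So $g$ gives a bijection, and it preserves $m$ strictly above $a$ by (O4). It is a swap.

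Testing all parallel pairs for a swap proves Lemma 3(b). ∎

## C Hardness: Proof of Lemma 4

Let $M$ be the matrix of a gadget $(J,B_1\cup B_2)$, and let $B_0=B_1\cap B_2$. Suppose that two non-proportional columns have a common positive row. These two columns restrict to the same assignment $z_0$ on $B_0$.

**Independent columns.** Glue $d$ copies of $J$ along $B_2$, and let the new $B_1$ be the union of the copies of $B_1$. This replaces each column by its $d$-th tensor power. For large $d$, tensor powers of pairwise non-proportional nonzero vectors are linearly independent.

So we may assume that representatives $\bar y$ of the proportionality classes of nonzero columns are linearly independent. Write each nonzero column $y$ as $\alpha(y)$ times column $\bar y$, where $\alpha(y)>0$.

**Controlling signs.** Every gadget function on $\bar t$ is positive, since a section through a value gives an assignment on any diagram. Use Lemma 9(b) at each cell, and take a product with generic positive integer exponents. For $i=0,1,2$ we obtain a positive gadget function $u_i$ on $B_i$ such that
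$$u_i(x)=u_i(x')\ \Longrightarrow\ m(x(c))=m(x'(c))\ \text{ for all }c\in B_i.\tag{3}$$
Let $\mu(x)$ and $\nu(y)$ be the products of the weights on $B_1\setminus B_0$ and on $B_2\setminus B_0$.

**A nonsingular link.** Glue two copies of $J$ along $B_1$, and attach $s$ copies of the gadget for $u_1$ there. This is a link whose sides are two copies of $B_2$. Its matrix is
$$E=M^{\mathsf T}\,\mathrm{diag}(\mu u_1^s)\,M .$$
Let $\bar M$ and $\bar E$ be the restrictions to the representatives. By Cauchy–Binet,
$$\det\bar E=\sum_S\det(\bar M_S)^2\prod_{x\in S}\mu(x)u_1(x)^s,$$
where $S$ ranges over the row bases of $\bar M$.

All bases that maximize $\prod_{x\in S}u_1(x)$ have the same multiset of $u_1$-values, by the greedy property of matroids. By (3), their terms have the same sign. So $\bar E$ is nonsingular for some large $s$, which we fix.

Next attach $r$ copies of the gadget for $u_2$ to each side, and call the link $J'$. In $J'[\Gamma]$, a vertex of degree $j$ gives the class of $\bar y$ the weight
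$$D_j(\bar y)=\sum_{y\text{ in the class of }\bar y}\nu(y)u_2(y)^r\alpha(y)^j .$$
The terms with the largest $u_2(y)$ have the same sign, by (3). Fix $r$ so large that the diagonal matrices $D_2$ and $D_3$ are nonsingular.

**Selecting the base.** Let $\Gamma$ be connected. Attaching $i$ copies of the gadget for $u_0$ to the base multiplies the contribution of a base assignment $z$ by $u_0(z)^i$. By a Vandermonde system of constant size, finitely many such links isolate the contribution of the $z$ with $u_0(z)=u_0(z_0)$. These $z$ all have the same weight, by (3).

The matrix $\bar E$ is block diagonal with respect to $z$. From now on we keep only the blocks of these $z$. It remains to prove hardness of the partition function with edge matrix $\bar E$ and vertex weights $D_{\deg}$, on $L$-subdivisions of connected simple bipartite graphs.

**Removing the vertex weights.** Put $N=(\bar ED_2)^{2L}$ and $C=ND_2^{-1}$. A path of length $2L\ell$ has the matrix $N^\ell D_2^{-1}$.

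The matrix $C$ is symmetric and nonsingular. It is a submatrix of a gadget matrix, so an entry is positive if an extension exists, and zero otherwise. In particular its diagonal is positive, and so is the entry joining our two original columns. Hence $C$ is not block-rank-1.

Let $\Theta$ be a connected multigraph of minimum degree at least $2$. Replace each vertex of degree $\delta$ by a cycle of $\delta$ nodes, each incident to one original edge. Then replace each original edge by a path of length $2$, and each cycle edge by a path of length $2\ell$. For $\ell\ge1$ this graph is simple and bipartite. Let $f(\ell)$ be the partition function of its $L$-subdivision.

The function $f(\ell)$ is a homogeneous polynomial of degree $2|E(\Theta)|$ in the entries of $N^\ell$. Such polynomials form a space of polynomial dimension, on which multiplication by $N$ acts invertibly. By Cayley–Hamilton, $f$ satisfies a computable linear recurrence of polynomial order with nonzero constant term. So we can compute $f(0)$.

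At $\ell=0$, all nodes of a cycle must take the same value, and each contributes $W=D_3D_2^{-1}$. Thus $f(0)=Z_{WCW}(\Theta)$.

By doubling all edges, we can evaluate $Z_{\mathbf A}$ on any multigraph, where $\mathbf A$ is the entrywise square of $WCW$. This matrix is symmetric, non-negative and not block-rank-1. The lemma follows from (BG). ∎

## D Search: Proof of Lemma 5

Let $H^n$ be the diagram with cell sets $H_t^n$, and identify $H$ with its diagonal. The morphisms $H^n\to H$ that are the identity on the diagonal form an idempotent clone on the product of the nonempty sets $H_t$. Suppose that it has no Siggers operation.

By (KMM), there is a map $\xi$ that sends each such $n$-ary morphism to an element of $[n]$. It sends the $i$-th projection to $i$, and it commutes with substitutions of variables.

Index the coordinates of $H^6$ by the pairs $(i,j)$ of distinct elements of $[3]$. Embed $H^3$ in $H^6$ in two ways, by $x\mapsto(x_i)_{(i,j)}$ and by $x\mapsto(x_j)_{(i,j)}$. The two images meet in the diagonal, so we have a link with base $H$. Let $\Lambda$ be two copies of it in parallel, in opposite directions.

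Fix the assignment $\mathrm{id}$ on the base. The assignments on a side are then the ternary members of the clone. Let $\mu(x)$ be the weight of $x$ off the diagonal, and let $M(x,y)$ be the gadget function of $\Lambda$. The matrix $M$ is symmetric. For a multigraph $\Theta$,
$$F_{\Lambda[\Theta],H}(\mathrm{id})=\sum_{(x_v)}\ \prod_v\mu(x_v)\prod_{vv'\in E(\Theta)}M(x_v,x_{v'}).\tag{4}$$

If $M(x,y)>0$, then $x$ and $y$ extend to a 6-ary morphism. So $\xi(x)\ne\xi(y)$, and in particular $M$ has zero diagonal. When $\Theta$ is a triangle, the projections give an assignment on $\Lambda[\Theta]$. So (4) is then positive.

Repeatedly merge indices with equal rows, adding their weights, and delete indices with zero weight or zero row. For graphs without isolated vertices this preserves (4). It also preserves the versions of (4) in which some vertices are fixed to remaining indices.

Let $M'$ be the final matrix. Its support contains a triangle $x,y,z$, and its diagonal is zero. So columns $x$ and $y$ share the positive row $z$ and are not proportional. Hence $M'$ is not block-rank-1.

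Define a covered model $H'$ on three sorts $l,r<e$. At $l$ and $r$, its values are the remaining indices with their weights. At $e$, they are the pairs with $M'(x,y)>0$, with this entry as weight.

The admissible diagrams are the bipartite multigraphs without isolated vertices. The gadget functions of $H'$ are restrictions of gadget functions of $H$, and extensions in $H'$ give extensions in $H$. So $H'$ is positive. It has no twins, because the rows of $M'$ are distinct.

By Lemma 4, $H'$ is hard, with links $Y_1,\dots,Y_r$. Each $\Lambda[Y_i]$ is a link whose base contains $H$. By (4),
$$Z_{H'}(Y_i\langle\Gamma\rangle)=F_{\Lambda[Y_i]\langle\Gamma\rangle,\,H}(\mathrm{id}).$$
Lemma 9(a) expresses the right side through finitely many links, obtained by adding the gadgets $J_i$ of that lemma to the base. So $H$ is hard. ∎

## E Unfolding: Proof of Lemma 1

### E.1 The Covers

Let $X=J\langle\Gamma\rangle$. Let $p$ be a large prime, at least the number of vertices of $\Gamma$. Regard $\Gamma$ as a subgraph of $K_{p,p}$, both of whose sides are indexed by $\mathbb F_p$.

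Let $X_0$ be $J\langle\cdot\rangle$ applied to a single edge, with end sides $B^-$ and $B^+$. Define a directed graph $\mathcal G$ whose nodes are the cells of $X_0$. It has an arrow from each cell to each of its facets. It also has one loop at each cell of $B^-$, and one loop at each cell of $B^+$.

The *star* of a cell $c$ is the subgraph induced by the cells that have $c$ as a face. It is connected. Neither $X_0$ nor $\mathcal G$ depends on $\Gamma$ or $p$.

Let $U$ be a quotient of the free group on the arrows. The graph $\mathcal G_U$ has nodes $(g,c)$ with $g\in U$. It has an arrow $(g,c)\to(ga,c')$ for each arrow $a:c\to c'$.

Define the complex $X_U$ as follows. Its cells over $c$ are the connected components of the part of $\mathcal G_U$ above the star of $c$. The faces of a cell are the components that contain it, over the faces of $c$. Orders and structures come from $X_0$. Thus cells are subgraphs, and several cells have a common node exactly when they are faces of a common cell.

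The group $U$ acts on the left, transitively on the cells over each $c$. If $U\to U'$ is a quotient map with kernel $P$, then $X_{U'}=X_U/P$.

Let $Q=\mathbb F_p^2$. Send the loops at $B^-$ to $(0,1)$, the loops at $B^+$ to $(1,0)$, and all other arrows to $0$. A base cell then has one copy, any other cell of $B^-$ or $B^+$ has $p$ copies, and each remaining cell has $p^2$ copies. We obtain
$$X_Q=J\langle K_{p,p}\rangle\supseteq X .$$

For $p>D\ge1$, let $U_D$ be the free group of nilpotency class $D$ and exponent $p$ on the arrows. Write $\mathcal G_D$ and $X_D$ for its graph and complex. There are projections $X_{D'}\to X_D\to X_Q$ for $D'\ge D$.

By the Lazard correspondence [24], $U_D$ is the free nilpotent Lie algebra of class $D$ over $\mathbb F_p$, with the Baker–Campbell–Hausdorff product. Subgroups are subalgebras, and endomorphisms are linear. Thus $U_D=\mathbb F_p^n$ with $n$ independent of $p$, and multiplication is a polynomial map of degree at most $D$. For fixed $D$, the complex $X_D$ can be constructed in time polynomial in $p$.

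Below, "bounded" means independent of $p$.

### E.2 Polynomial Cochains

A *cochain* is an $\mathbb F_p$-valued function on the arrows of $\mathcal G_D$. It has *degree at most $d$* if, for each arrow $a$ of $\mathcal G$, its value $\phi_a(g)$ on the copy of $a$ starting at $g$ is a polynomial of degree at most $d$. When we sum a cochain along a walk, arrows traversed backwards get a minus sign.

**Lemma 10.** *Let $D'=D+dD+1$ and $p>D'$. Every cochain of degree at most $d$ sums to zero along the projection of every closed walk of $\mathcal G_{D'}$.*

*Proof.* Give the coordinates of bracket length $i$ the weight $i$. Let $V$ be the space of polynomial functions on $U_D$ of weighted degree at most $dD$. The group $U_D$ acts on $V$ by $(gv)(h)=v(hg)$, and each $g-1$ lowers the weighted degree.

So $V\rtimes U_D$ has class at most $D'$. It has exponent $p$, because $(v,g)^p=((g-1)^{p-1}v,\,1)$ and $p-1>dD$. Hence the map $a\mapsto(\phi_a,a)$ factors through $U_{D'}$.

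The sum along a walk starting at $(h,c)$ is the $V$-component of the image of its word, evaluated at $h$. For a closed walk of $\mathcal G_{D'}$, this word is trivial in $U_{D'}$. ∎

**Lemma 11.** *For every $D$ there is $D'>D$ such that the following hold for all primes $p>D'$.*

*(a) Let $\Delta_1,\dots,\Delta_n$ be cells of $X_{D'}$, with $3\le n\le k$, such that cyclically consecutive ones have a common node. Then for some $i\ge3$, the projections of $\Delta_1,\Delta_2,\Delta_i$ to $X_D$ have a common node.*

*(b) Two cells of $X_{D'}$ with at least two vertices and the same proper faces have the same projection to $X_D$.*

*Proof.* In each case we assume the contrary, and construct a cochain of bounded degree with a nonzero sum along the projection of a closed walk. The degree bound does not depend on $D'$, so Lemma 10 gives a contradiction for large $D'$. We use the same names for cells and their projections.

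(a) For a node $c$ of $\mathcal G$, the set $\Delta_i(c)=\{g:(g,c)\in\Delta_i\}$ is empty or a coset $g_0\mathfrak h$ of a subgroup. In the second case it is defined by linear equations in $g_0^{-1}g$, which have bounded degree in $g$. Over $\overline{\mathbb F}_p$, the same equations define a coset of the connected group $\mathfrak h\otimes\overline{\mathbb F}_p$.

A nonempty intersection of such cosets is a coset of an intersection of subalgebras. So it is a homogeneous space, defined over $\mathbb F_p$, of a connected group. By Lang's theorem [23], it has a point over $\mathbb F_p$.

By assumption, then, the equations of $\Delta_1(c),\Delta_2(c),\Delta_i(c)$ have no common zero over $\overline{\mathbb F}_p$ when $i\ge3$. The effective Nullstellensatz [22] expresses $1$ in their ideal, with degrees depending only on the number of variables and the degrees of the equations. So we have polynomials of bounded degree over $\mathbb F_p$ with
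$$1=\alpha_i+\beta_i+\gamma_i ,$$
where $\alpha_i,\beta_i,\gamma_i$ vanish on $\Delta_1(c),\Delta_2(c),\Delta_i(c)$ respectively.

Doing this for every $c$, define two functions on the nodes of $\mathcal G_D$:
$$x=\prod_{i\ge3}\gamma_i,\qquad y=\prod_{i\ge3}(\beta_i+\gamma_i)-x .$$
Then $x=0$ on $\Delta_3,\dots,\Delta_n$, while $y=0$ on $\Delta_2$ and $x+y=1$ on $\Delta_1$. On an arrow $\omega\to\omega'$ put
$$\phi=x(\omega')y(\omega)-x(\omega)y(\omega').$$
This vanishes on the arrows of $\Delta_2,\dots,\Delta_n$. On the arrows of $\Delta_1$ it equals $x(\omega')-x(\omega)$.

Take a closed walk in $\mathcal G_{D'}$ that passes through $\Delta_1,\dots,\Delta_n$ in turn. Its part in $\Delta_1$ starts in $\Delta_n$, where $x=0$, and ends in $\Delta_2$, where $x=1$. So the sum is $1$.

(b) Let the cells be $\Delta,\Delta'$, lying over $c,c'\in X_0$. Let $\Delta_1,\Delta_2$ be two distinct common facets, lying over $c_1,c_2$. We first construct a function $\psi$ of bounded degree on the nodes of $\mathcal G_D$. It will be zero away from the star of $c$, constant on each cell over $c$, and different on $\Delta$ and $\Delta'$.

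If $c\ne c'$, their stars are disjoint. We let $\psi$ be $1$ above the star of $c$.

If $c=c'$, choose a spanning tree of the star. Its fundamental cycles at $c$ are part of a basis of the free group on all arrows. So there is an endomorphism $\rho$ of $U_D$ that retracts onto the subgroup they generate. Move a node along the tree to a node $(g,c)$. Two nodes lie in the same cell over $c$ exactly when they give the same element $g\rho(g)^{-1}$. Let $\psi$ be a coordinate of this element that distinguishes $\Delta$ from $\Delta'$.

Put $\phi=\psi(\omega')-\psi(\omega)$ on the arrows $\omega\to\omega'$ above the star of $c_1$, and $\phi=0$ elsewhere. If an arrow of $\mathcal G$ lies in the stars of both $c_1$ and $c_2$, its two ends have the same face on $V(c)$. So both ends lie in the star of $c$, or neither does. In either case $\phi$ vanishes above it. Thus $\phi=0$ on $\Delta_2$.

Walk in $\mathcal G_{D'}$ from $\Delta$ to $\Delta'$ inside $\Delta_1$, and return inside $\Delta_2$. The sum is $\psi(\Delta')-\psi(\Delta)\ne0$. ∎

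### E.3 Small Subcomplexes

Call a complex *acyclic* if it has three properties:

- different cells have different vertex sets;
- the graph of its two-vertex cells is chordal;
- every clique of this graph is the vertex set of a cell.

**Lemma 12.** *For every $n_0$ there is $D$ with the following property, for all primes $p>D$. Let $Y\subseteq X_D$ be a subcomplex with one empty cell, at most $k$ vertices, and at most $n_0$ cells. Then for some $1\le D_*\le D$, the projection of $Y$ lies in an acyclic subcomplex of $X_{D_*}$.*

*Proof.* Iterate Lemma 11 to obtain levels $1=D_0<D_1<\cdots$. If $Y$ is not acyclic, project it down one level. We either reduce the number of vertices, or make progress in one of the following ways.

- Suppose two cells have the same vertex set. A pair of least size has the same proper faces. By Lemma 11(b), the number of cells decreases.
- Otherwise, suppose some clique $S$ is not a cell, and choose it minimal. Choose three of its vertices, and let $S_0$ be the rest. Apply Lemma 11(a) to the three cells obtained by adding one chosen vertex to $S_0$. We get a cell on the projection of $S$, and add it with its faces.
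- Otherwise there is a chordless cycle $v_1,\dots,v_n$ with $n\ge4$. Apply Lemma 11(a) to its vertices. We get a cell on the projection of some $\{v_1,v_2,v_i\}$, and add it with its faces.

Each addition covers a new vertex set. So there are at most $k2^k$ additions in all, each of at most $2^k$ cells. The number of steps is therefore bounded in terms of $k$ and $n_0$. Start at a level whose index exceeds this bound. ∎

### E.4 The Reduction

Let $n_0$ be $2^k$ times the larger of $2$ and the maximum number of atoms in a pattern. Fix $D$ from Lemma 12. Let $P$ be the kernel of $U_D\to Q$, which is a $p$-group. Let $\widetilde X\subseteq X_D$ be the preimage of $X$.

For each empty cell of $\widetilde X$, form a relational structure from the vertices and facts of the cells above it. Let $\widetilde G$ be this family of structures. Let $Z_\Phi(\widetilde G)$ be the product of their values of $Z_\Phi$, which the oracle can compute.

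By Lemma 12, two cells with the same nonempty vertex set have the same image in $X$. So every atom of $\widetilde G$ has a well-defined image in $X$, and the fibers of this map are the $P$-orbits. Thus the $P$-invariant colorings of $\widetilde G$ are exactly the lifts of the colorings of $X$.

**Lemma 13.** *Under a lifted coloring, each atom of $\widetilde G$ has the same profile as its image in $X$. Each structure in $\widetilde G$ has the same profile as the corresponding empty cell of $X$.*

*Proof.* Suppose a pattern is drawn in $X$. Lift the drawing from the root of the plan downwards, starting at a cell that carries the given atom, or at the given empty cell. Since $P$ is transitive on fibers, each cell has a lift with any prescribed lift of a face. The lifted maps combine into a homomorphism to $\widetilde G$.

Conversely, take a homomorphism from a pattern $F$ to one of the structures in $\widetilde G$. For each atom of $F$, choose a cell carrying its image. By Lemma 12, these cells project into an acyclic complex $Y$.

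Join two vertices of $F$ if their images in $Y$ are equal or adjacent. This graph is chordal, and $V_0$ is a clique in it. So we can order the vertices, starting with $V_0$, so that the earlier neighbors $N(v)$ of each vertex $v$ form a clique.

For $v\notin V_0$, let the parent of $v$ be $*$ if $N(v)\subseteq V_0$, and the last vertex of $N(v)$ otherwise. This is a plan. It is drawn in $Y$, because every clique of $Y$ is a unique cell. Project the drawing to $X_Q$. The cell $c_*$ and the images of all atoms of $F$ now lie in $X$, with the correct colors.

The other cells of the drawing, at most $k$ in number, might lie outside $X$. For each such cell, choose an edge of the subdivided $K_{p,p}$ whose copy of $J$ contains it. Since $L>k$, each connected component formed by these extra edges contains at most one original vertex of $K_{p,p}$.

Fold each component onto a single subdivided edge of $\Gamma$, preserving the distance from the left end. If the component contains a vertex of $\Gamma$, use an edge at that vertex. This moves the drawing into $X$ by a map that preserves faces and fixes $X$. ∎

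Multiply all weights by an integer so that they are algebraic integers. This changes $Z(X)$ and the oracle answers by known factors. Let $\mathcal O$ be the ring of integers of our fixed number field. We use only primes $p$ that split completely, so that $w^p\equiv w\pmod{p\mathcal O}$ for all $w\in\mathcal O$.

The group $P$ permutes the valid colorings of $\widetilde G$ and preserves their weights. Every nontrivial orbit has size divisible by $p$. By Lemma 13, the fixed points are the lifts of the valid colorings of $X$. In a lift, the weight of each atom of $X$ is raised to a power of $p$. Therefore
$$Z_\Phi(\widetilde G)\equiv Z(X)\pmod{p\mathcal O}.$$

The coordinates of $Z(X)$ in a fixed integral basis have polynomial bit length. By the Chebotarev density theorem, the completely split primes have positive density. So primes of polynomial magnitude suffice to recover $Z(X)$ by Chinese remaindering. For each of them, $\widetilde G$ is constructed in polynomial time. This proves Lemma 1. ∎
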